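\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bbP}{\mathbb P}
\newcommand{\sfT}{\mathsf T}
\newcommand{\sfS}{\mathsf S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title[Reduced spaces and isolated fixed points]{Reduced spaces of Hamiltonian circle actions\\ with isolated fixed points on symplectic orbifolds}
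\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which orbifolds are reduced spaces of compact Hamiltonian circle orbifolds with isolated fixed points. For projective orbifold surfaces we give a complete answer: such a surface occurs, with some K\"ahler form, if and only if it is rational and its branch curves are rational. It follows that every complex projective surface is birational to a finite orbifold cover of such a reduced space. In every dimension, the wonderful compactification of any complex hyperplane arrangement occurs, with arbitrary labels on its boundary. The main tool is a local surgery that trades a fixed component for finitely many fixed points.
\end{abstract}

\maketitle

\section{Introduction}

Holm and Matsumura \cite{HM} showed that fixed point data control the equivariant cohomology and the equivariant Chen--Ruan cohomology of a Hamiltonian orbifold. Symplectic reduction carries such information to the reduced spaces, and the computation is finite when the fixed points are isolated. In this paper we study the reach of this method: which orbifolds are obtained by reducing an action with isolated fixed points?

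We say that a compact symplectic orbifold $X$ {\bf arises from isolated fixed points} if it is the reduced space, at a regular value, of a compact connected Hamiltonian $S^1$-orbifold with finitely many fixed points. Near the minimum of the moment map the reduced space is a finite quotient of a weighted projective space. At each fixed point it changes by a linear model \cite{GS,Go}. So $X$ arises from isolated fixed points when it lies on a sequence of such elementary moves that begins and ends at a point.

A {\bf projective orbifold surface} is a compact connected complex orbifold $X$ of dimension two whose underlying space $|X|$ is projective. Its {\bf branch curves} are the irreducible curves in $|X|$ with nontrivial generic isotropy. They may be singular, and the isotropy groups of $X$ need not be abelian. Our main result is the following classification.

\begin{thmx}[Theorems \ref{thm:if} and \ref{thm:onlyif} below]\label{thm:A}
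A projective orbifold surface $X$ has a K\"ahler form with which it arises from isolated fixed points if and only if $|X|$ is a rational surface and every branch curve has geometric genus zero.
\end{thmx}

There is no condition on the canonical class or on the orbifold fundamental group. For instance, a compact complex hyperbolic orbifold occurs, with its hyperbolic K\"ahler form (Example \ref{ex:ball}). Up to finite covers, these reduced spaces are as complicated as arbitrary surfaces.

\begin{thmx}[Theorem \ref{thm:belyi} below]\label{thm:B}
Every complex projective surface is birational to a finite orbifold cover of an orbifold that arises from isolated fixed points.
\end{thmx}

In higher dimensions we realize the following large family.

\begin{thmx}[Theorem \ref{thm:arr} below]\label{thm:C}
Let $Y$ be the wonderful compactification of the complement of an essential complex hyperplane arrangement. Label its boundary divisors by arbitrary positive integers. The resulting orbifold arises from isolated fixed points for every rational K\"ahler class in an explicit nonempty open cone.
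\end{thmx}

To prove these theorems we first build an action with fixed components of positive dimension, and then remove those components by induction on dimension. A {\bf cap} for $F$ is, roughly, one half of an action with isolated fixed points which has $F$ as a reduced space with trivial Euler class. The precise definitions are in Section \ref{sec:normal}.

\begin{thmx}[Theorem \ref{thm:surgery} below]\label{thm:D}
Let $F$ be a compact fixed component of a Hamiltonian circle orbifold. If $F$ is split and has a cap, then the orbifold can be altered in an arbitrarily small neighborhood of $F$ so that $F$ is replaced by finitely many fixed points.
\end{thmx}

The component $F$ is not required to have any symmetry of its own. It is essential that we work with orbifolds. A compact Hamiltonian circle $4$-\emph{manifold} with isolated fixed points is toric \cite{K}, so its reduced spaces have at most two orbifold points, whereas Theorem \ref{thm:C} gives spheres with any number of them.

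The closest earlier classification results concern actions in real dimension four: Karshon's for manifolds \cite{K}, and that of Godinho, Mwakyoma-Oliveira and Sepe for orbifolds with isolated cyclic singularities \cite{GMS}. Our surgery is a variant of Lerman's symplectic cut \cite{L}, with a cap in place of the complex line. The cobordisms of Section \ref{sec:cob} are the usual deformations to the normal cone, and the use of circle actions to encode birational maps goes back to \cite{GS,W}.

The main open problems about isolated fixed points are Karshon's question on the hard Lefschetz property and Tolman's question on unimodality of the even Betti numbers \cite{JHKLM}; see \cite{C} for the latter in dimension ten. We do not settle either. We also do not claim that the orbifolds we construct are K\"ahler, or that they are global torus quotients as in \cite{HM}.

\section{Local normal forms, fillings and caps}\label{sec:normal}

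We use Hamiltonian actions on orbifolds in the sense of \cite{LT}. Orbifolds and actions are effective, and fixed components are given their effective orbifold structure. A line bundle means a complex line orbibundle. We write line bundles additively and use the same symbol for the real Chern class.

Let $S^1=\R/\Z$ act with moment map $h$. A regular level set is the unit circle bundle of a line bundle $-e$ over the reduced space $(X,\omega)$. We call $(X,\omega,e)$ the {\bf reduced datum} at that level. By the Duistermaat--Heckman theorem, $e$ is the derivative of $[\omega]$ with respect to the level. A minimum of codimension two has normal bundle $-e$, and a maximum of codimension two has normal bundle $e$.

\begin{defn}
A {\bf cobordism} from $(X,\omega,e)$ to $(X',\omega',e')$ is a compact connected Hamiltonian circle orbifold with \emph{finitely many fixed points}, whose boundary consists of a lowest and a highest level, both regular, with these reduced data. A {\bf filling} of $(X',\omega',e')$ is a cobordism with empty lower boundary. A cobordism or filling is {\bf full} if every line bundle on $X'$, pulled back to the upper boundary, extends to an equivariant line bundle. A {\bf cap} for $(X,\omega)$ is a full filling of $(X,\omega,0)$.
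\end{defn}

By the equivariant coisotropic embedding theorem, a neighborhood of a regular level is determined by its reduced datum. Hence cobordisms can be glued, and a gluing of full cobordisms is full. Inverting the circle action turns a cobordism from $(X,\omega,e)$ to $(X',\omega',e')$ into its {\bf reverse}, which goes from $(X',\omega',-e')$ to $(X,\omega,-e)$. Gluing a filling to its reverse gives the following.

\begin{lemma}\label{lem:double}
If $(X,\omega,0)$ has a filling, then $(X,\omega)$ arises from isolated fixed points.
\end{lemma}

\begin{example}\label{ex:toric}
Let $Y_0$ be a product of projective spaces with a product of Fubini--Study forms. Choose a circle action with isolated fixed points and moment map $\mu$. For $C>\max\mu$, the set $\{\mu+\pi|z|^2\le C\}\subset Y_0\times\C$ with the diagonal action is a cap for $Y_0$. Indeed, the condition $z>0$ defines a global slice in the boundary, and every line bundle on $Y_0$ can be made equivariant.
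\end{example}

\begin{lemma}\label{lem:scale}
If $(X,\omega,e)$ has a full filling, then so does $(X,\kappa\omega,Ke)$, for every real $\kappa>0$ and every integer $K>0$.
\end{lemma}

\begin{proof}
Multiply the symplectic form by $\kappa$, divide by $\Z_K\subset S^1$, and let $S^1/\Z_K$ act. Equivariant line bundles descend to the quotient orbifold.
\end{proof}

We next describe the fixed components that we shall remove. Given positive integers $m_1,\dots,m_r$, let
\[
V=[\C/\Z_{m_1}]\times\dots\times[\C/\Z_{m_r}].
\]
This is a toric orbifold for $\sfT=(S^1)^r$, with moment map $I=(I_1,\dots,I_r):V\to\R^r_{\ge0}$. Put $|I|=\sum I_j$. Let $Q\to F$ be a principal $\sfT$-bundle over a compact symplectic orbifold, with connection $\alpha$. The minimal coupling form
\begin{equation}\label{eq:coupling}
\omega_F+\omega_V+d\langle I,\alpha\rangle
\end{equation}
on $Q\times_{\sfT}V$ is symplectic near the zero section.

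\begin{defn}
A compact fixed component $F$ is {\bf split} if it has a neighborhood isomorphic to a neighborhood of the zero section in some $Q\times_{\sfT}V$, with moment map $h(F)+\langle w,I\rangle$ for nonzero integers $w_1,\dots,w_r$.
\end{defn}

By the equivariant symplectic neighborhood theorem, this is a condition on the normal orbibundle of $F$ only.

\section{Removing a fixed component}

\begin{theorem}\label{thm:surgery}
Let $F$ be a split fixed component in the interior of a Hamiltonian circle orbifold $M$, and suppose that $(F,\omega_F)$ has a cap. Then an arbitrarily small compact invariant neighborhood of $F$ can be replaced by a compact piece with finitely many fixed points, giving a new Hamiltonian circle orbifold $M'$. On the new piece the moment map is as close to $h(F)$ as we wish. Every equivariant line bundle on $M$ extends from the unaltered part to $M'$.
\end{theorem}

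\begin{proof}
Let $W$ be a cap for $F$, with moment map $g$ normalized to vanish on the boundary. Attach a cylinder to obtain
\[
\widehat W=W\cup\big(F\times S^1\times[0,\infty)\big).
\]
The bundle $Q$ is a fiber product of $r$ circle bundles. Since $W$ is full, the pull-back of $Q$ to the cylinder extends to an $S^1$-equivariant principal $\sfT$-bundle $\widehat Q\to\widehat W$. Choose an invariant connection on $\widehat Q$ which is the pull-back of $\alpha$ over the cylinder, and give
\[
E=\widehat Q\times_{\sfT}V
\]
its coupling form. Over the cylinder, $E$ is the product of $Q\times_{\sfT}V$ with $S^1\times[0,\infty)$. As $W$ is compact, the form on $E$ is symplectic on $\{|I|<\delta\}$ for some $\delta>0$. We take $\delta$ so small that the set $U=\{|I|<\delta\}\subset Q\times_{\sfT}V$ models a neighborhood of $F$ in $M$.

The torus $\sfT$ acts on $E$ with moment map $I$. The circle lifted from $\widehat W$ commutes with $\sfT$ and has moment map $g+\langle a,I\rangle$. Here $a:\widehat W\to\R^r$ is obtained by evaluating the connection on the generating vector field. It vanishes on the cylinder, so it is bounded.

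Fix $\lambda<\min g$, and choose $c\in\Z^r$ such that
\begin{enumerate}
\item $c_j-a_j>2|\lambda|/\delta$ on $\widehat W$, for every $j$;
\item for each fixed point $p$ of $W$, the $r$ numbers $(c_j-a_j(p))/w_j$ are distinct.
\end{enumerate}
This is possible because (2) excludes only finitely many affine hyperplanes. The function
\[
\Phi=g-\langle c-a,I\rangle
\]
generates an action of a circle $\sfS$ on $E$. On $\Phi^{-1}(\lambda)$ we have $\langle c-a,I\rangle=g-\lambda>0$. Thus $I\ne0$ there, and the derivative of $\Phi$ in the radial direction of $V$ is nonzero. So $\lambda$ is a regular value, and
\[
U'=\{\Phi=\lambda,\ |I|<\delta\}/\sfS
\]
is a connected symplectic orbifold. The function $h(F)+\langle w,I\rangle$ descends to $U'$ and generates a circle action.

Over the cylinder, $\sfS$ rotates the factor $S^1$ with speed one, and the equation $\Phi=\lambda$ determines $g=\lambda+\langle c,I\rangle$. Fixing the angle in $S^1$ therefore identifies the part $\{g\ge0\}$ of $U'$ with the part $\{\langle c,I\rangle\ge|\lambda|\}$ of $U$. This identification preserves the symplectic form and $I$. By (1), the complementary parts $\{g\le0\}\subset U'$ and $\{\langle c,I\rangle\le|\lambda|\}\subset U$ are compact and lie in $\{|I|\le\delta/2\}$. We obtain $M'$ by replacing the second with the first.

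Let $x\in\Phi^{-1}(\lambda)$ represent a fixed point of $U'$. At $x$, the vector field of $w$ equals $s$ times the vector field of $\sfS$, for some $s\in\R$. Since $I(x)\neq0$ and every $w_j$ is nonzero, we have $s\ne0$. Projecting to $\widehat W$, we see that $x$ lies over a fixed point $p$. On the fiber over $p$ the circle $\sfS$ acts through $a(p)-c$. Hence
\[
w_j=s\,(a_j(p)-c_j)\qquad\text{whenever } I_j(x)\ne0.
\]
By (2), exactly one $I_j(x)$ is nonzero. For given $p$ and $j$, such points of $\Phi^{-1}(\lambda)$ form a single $\sfS$-orbit. Therefore $U'$ has finitely many fixed points.

Finally, let $\mathcal R_j$ be the $\sfT$-equivariant line bundle on $V$ given by the standard character of $\Z_{m_j}$. Consider an equivariant line bundle on $U$. After tensoring with powers of the bundles $Q\times_{\sfT}\mathcal R_j$, the groups $\Z_{m_j}$ act trivially on it. As $U$ retracts equivariantly to $F$, it is then the pull-back of a line bundle on $F$, twisted by a character of the circle. Each of these factors extends to an $\sfS\times\sfT$-equivariant line bundle on $E$: we use $\widehat Q\times_{\sfT}\mathcal R_j$ for the first kind and the fullness of $W$ for the second. The extensions descend to $U'$, where we may twist by the same character.
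\end{proof}

\section{Cobordisms between K\"ahler orbifolds}\label{sec:cob}

An ample class on a projective orbifold contains an orbifold K\"ahler form, and by Moser's argument any two such forms are isotopic. From now on we therefore specify only the class.

Let $Y$ be a smooth projective variety, with positive integer {\bf labels} on the components of a simple normal crossing divisor. These define an orbifold $\cY$ whose charts are obtained by extracting roots, of the given orders, of local equations of the components. Every line bundle on $\cY$ is a sum of a line bundle from $Y$ and multiples of the root bundles of the components.

\subsection{Elementary cobordisms}

\begin{lemma}\label{lem:collar}
Let $\omega$ and $\omega+\tau e$ be ample on a projective orbifold $X$, where $\tau>0$.
\begin{enumerate}
\item There is a cobordism from $(X,\omega,e)$ to $(X,\omega+\tau e,e)$, called a {\bf collar}. It and its reverse are full.
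\item If $(X,\omega)$ has a cap, then $(X,\omega+\tau e,e)$ has a full filling.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose K\"ahler forms $\sigma_0,\sigma_1$ in the two classes, and a connection $\beta$ on the circle bundle of $-e$ with $d\beta=(\sigma_1-\sigma_0)/\tau$. The form $\sigma_0+d(t\beta)$ on the product of this bundle with $[0,\tau]$ gives (1). Collapsing the orbits in the lower boundary \cite{L} produces a split fixed component $(X,\omega)$. Removing it by Theorem \ref{thm:surgery} gives (2).
\end{proof}

\begin{lemma}\label{lem:elem}
Let $Y$ be a smooth projective variety, let $\omega$ be ample, and let $e\in\Pic(Y)$. The following hold for all small $\epsilon>0$.
\begin{enumerate}
\item Let $Z\subsetneq Y$ be a smooth connected subvariety whose normal bundle is a sum of line bundles, and suppose that $(Z,\omega|_Z)$ has a cap. Let $Y'$ be the blow-up along $Z$, with exceptional divisor $E$. Then there is a full cobordism from $(Y,\omega-\epsilon e,e)$ to $(Y',\omega+\epsilon(e-E),e-E)$.
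\item Let $Z$ be a labelled divisor of $\cY$, and let $\cY'$ be obtained by erasing its label. Suppose that $(Z,\omega|_Z)$, labelled by the other divisors, has a cap. Then there is a cobordism from $(\cY,\omega-\epsilon e,e)$ to $(\cY',\omega+\epsilon(e-Z),e-Z)$ whose reverse is full.
\end{enumerate}
In (1) we allow $Z$ to be a divisor, in which case $Y'=Y$ and $E=Z$.
\end{lemma}

\begin{proof}
Let $P\to Y$ be the $\bbP^1$-bundle with sections $Y_-$ and $Y_+$ whose normal bundles are $-e$ and $e$. Let the circle rotate the fibers, with $Y_-$ as the minimum. Let $P'$ be the blow-up of $P$ along $Z\subset Y_+$. Its fixed components are $Y_-$, the proper transform $Y'_+\cong Y'$ with normal bundle $e-E$, and a copy of $Z$ disjoint from both.

The fibers of $P'\to Y$ are projective lines, or unions of a line and a projective space. The divisor $Y_-+Y_+'$ is ample on each of them. So the class
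\[
\omega+2\epsilon(Y_-+Y'_+)
\]
is ample for small $\epsilon$. It restricts to $\omega-2\epsilon e$ on $Y_-$, to $\omega|_Z$ on $Z$, and to $\omega+2\epsilon(e-E)$ on $Y'_+$. In case (2), label the proper transforms of the preimages of the labelled divisors. The one lying over $Z$ misses $Y'_+$, so the minimum is $\cY$ and the maximum is $\cY'$.

Choose an invariant K\"ahler form in this class. We may normalize the moment map to take the values $-2\epsilon$, $0$ and $2\epsilon$ on the three components. Then $h^{-1}[-\epsilon,\epsilon]$ has the required reduced data at its ends. The normal bundle of the fixed component $Z$ is the sum of a line bundle and a twist of its normal bundle in $Y$. In case (2) the only labelled divisor containing it is tangent to one of the two summands. So $Z$ is split, and Theorem \ref{thm:surgery} removes it.

The line bundles on $Y'$ are generated by $E$ and by those from $Y$. The line bundles on $\cY$ are generated by the root bundles and by those from $Y$. All of these extend equivariantly to $P'$, with weight zero on the relevant extremum, and the extensions survive the surgery.
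\end{proof}

We use these lemmas by {\bf following a path}. Consider a piecewise linear path of ample classes with integral velocities, such that at each corner the variety and the velocity change as in Lemma \ref{lem:elem}. Using that lemma near the corners and collars between them, we get a cobordism between the two ends of the path.

\begin{lemma}\label{lem:start}
Let $Y=Y_N\to\dots\to Y_0$ be a sequence of blow-ups of a product of projective spaces. Assume that the centers $Z_l\subset Y_{l-1}$ are smooth and connected, and that their normal bundles are sums of line bundles. Let $E_l$ denote the pull-backs of the exceptional divisors, let $H$ be an ample line bundle on $Y_0$, and let $K>0$ be an integer. Put
\begin{equation}\label{eq:classes}
\omega^{(l)}=\big(1+K(s_1+\dots+s_l)\big)H-\sum_{i\le l}(s_i+\dots+s_l)E_i .
\end{equation}
If the positive rational numbers $s_1,\dots,s_N$ are chosen successively small enough, then each $\omega^{(l)}$ is ample on $Y_l$. If in addition each $(Z_l,\omega^{(l-1)}|_{Z_l})$ has a cap, then $(Y,\omega^{(N)},KH-\sum E_i)$ has a full filling.
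\end{lemma}

\begin{proof}
We have $\omega^{(l)}=\omega^{(l-1)}+s_l(KH-E_1-\dots-E_l)$, and $-E_l$ is ample relative to $Y_{l-1}$. This gives the first claim. By Example \ref{ex:toric} and Lemma \ref{lem:collar}, $(Y_0,\tfrac12H,KH)$ has a full filling. From there, follow the path through $\omega^{(0)}=H,\omega^{(1)},\dots,\omega^{(N)}$.
\end{proof}

\subsection{From one filling to all fillings}

Let $Y$ be a smooth projective rational variety, so that $H^2(Y,\Z)=\Pic(Y)$ is free. Let $D_1,\dots,D_k$ be smooth irreducible divisors spanning $H^2(Y,\R)$, and let $\cC$ be the convex cone they generate. Let $\cP\subset\Int\cC$ be an open convex cone of ample classes. Suppose that $D_1+\dots+D_p$ has simple normal crossings, and let $\cY$ be obtained by labelling these $p$ divisors.

\begin{prop}\label{prop:main}
Assume the following.
\begin{itemize}
\item[(C1)] For each rational $\omega\in\cP$, every $(D_j,\omega|_{D_j})$ has a cap. For $j\le p$, it also has a cap when labelled by $D_{j+1},\dots,D_p$.
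\item[(C2)] Some $(Y,\omega_0,e_0)$, with $\omega_0\in\cP$ rational and $e_0\in\Int\cC$, has a full filling.
\end{itemize}
Then $(\cY,\omega,e)$ has a full filling for every rational $\omega\in\cP$ and every $e\in\Pic(Y)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:collar}(2), applied to $\omega-\tau e$ with $\tau$ small and rational, it suffices to produce caps for all rational classes in $\cP$.

Suppose first that there are no labels. By Lemma \ref{lem:scale} we may shrink $\omega_0$ until $\omega-\omega_0\in\Int\cC$. Choose a small rational $\sigma>0$ such that $\omega_1=\omega_0+\sigma e_0$ lies in $\cP$ and $\omega-\omega_1$ lies in $\cC$. Write
\[
\omega-\omega_1=\tau e_1,\qquad e_1=\sum 2n_jD_j,
\]
with $\tau>0$ rational and $n_j\in\Z_{\ge0}$. The class $e_0$ is a rational combination of the $D_j$ with all coefficients positive. So for large divisible $K$ we have
\[
Ke_0-e_1=\sum 2n'_jD_j,\qquad n_j'\in\Z_{\ge0}.
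\]
By Lemma \ref{lem:scale}, $(Y,\omega_0,Ke_0)$ has a full filling.

Consider the path which goes from $\omega_0$ to $\omega_1$ with velocity $Ke_0$, continues to $\omega$ with velocity $e_1$, and then rests. It lies in $\cP$ by convexity. At each of its two corners, the velocity drops by a sum of terms $2D_j$. Replace each drop by $2D_j$ at time $t$ with two drops by $D_j$, at times $t-\eta$ and $t+\eta$, using a different small rational $\eta$ for each term. The path is unchanged outside short intervals around the two corners, and it stays in $\cP$. Now every corner is at a rational class, and the velocity there drops by a single $D_j$. By (C1) and Lemma \ref{lem:elem}(1) we can follow this path. The result is a full filling of $(Y,\omega,0)$.

Now allow labels. Start at $(\cY,\omega,0)$ and erase the labels of $D_1,\dots,D_p$ in turn, at short rational intervals, using (C1) and Lemma \ref{lem:elem}(2). This gives a cobordism to some $(Y,\omega',e')$, with $\omega'\in\cP$ rational, whose reverse is full. By the unlabelled case, $(Y,\omega',-e')$ has a full filling. Gluing it to the reversed cobordism gives a cap for $(\cY,\omega)$.
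\end{proof}

\section{Hyperplane arrangements}

Let $\cA$ be a finite set of hyperplanes in a complex projective space. We assume that $\cA$ is {\bf essential}, meaning that the hyperplanes have no common point. A {\bf flat} is a nonempty intersection of one or more of them. The {\bf wonderful compactification} $Y_\cA$ is obtained by blowing up the proper transforms of all flats of codimension at least two, in order of nondecreasing dimension. Each flat $G$ gives a {\bf boundary divisor} $D_G$, which is either exceptional or the proper transform of a hyperplane. We use the following standard facts \cite{DP}.
\begin{itemize}
\item[(W1)] The $D_G$ have simple normal crossings and generate $\Pic(Y_\cA)$. A set of them meets exactly when the flats form a chain. The intersection, called a {\bf stratum}, is then irreducible. With its induced boundary it is a product of wonderful compactifications.
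\item[(W2)] The center corresponding to $G$ is $Y_{\cA^G}$, where $\cA^G$ is the arrangement induced on $G$. Its normal bundle is a sum of line bundles. An earlier exceptional divisor $D_{G'}$ meets it transversally in its boundary divisor $D_{G'}$ if $G'\subset G$, and misses it otherwise.
\end{itemize}
In particular, the pull-back to $Y_\cA$ of the exceptional divisor of $G$ is $D_G$. If $H$ is the pull-back of the hyperplane class, then
\begin{equation}\label{eq:H}
H=\sum_{G\subseteq A}D_G\qquad\text{for each }A\in\cA .
\end{equation}
Put $H_\emptyset=H$ and $H_G=H-\sum_{G'\subseteq G}D_{G'}$. Thus $H_G=0$ when $G$ is a hyperplane. The remaining classes $H_G$, including $H_\emptyset$, form a basis of $\Pic(Y_\cA)$. We call them the {\bf basic classes}.

For the induction we need a slightly larger family. An {\bf arrangement variety} is a finite product in which each factor is either some $Y_\cA$, or a projective space with the coordinate hyperplanes as boundary and the hyperplane class as its only basic class. Its boundary divisors and basic classes are pulled back from the factors. We count the variety itself as a stratum. By (W1), all strata are again arrangement varieties.

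\begin{defn}
Let $Y$ be an arrangement variety. We write $\cC(Y)$ for the cone generated by its boundary divisors. We write $\cP(Y)$ for the cone of ample classes whose restriction to every stratum $Z$ of positive dimension lies in $\Int\cC(Z)$.
\end{defn}

The cone $\cP(Y)$ is open and convex, and it restricts into $\cP(Z)$ for each stratum $Z$.

\begin{lemma}\label{lem:cone}
Every combination of the basic classes with all coefficients positive lies in $\cP(Y)$.
\end{lemma}

\begin{proof}
Let $H_G$ be a basic class of $Y_\cA$. For each $A\in\cA$ containing $G$, equation \eqref{eq:H} represents $H_G$ by the effective boundary divisor
\[
\sum_{G'\subseteq A,\ G'\not\subseteq G}D_{G'} .
\]
These divisors have no common point. Indeed, the boundary divisors through a given point correspond to a chain of flats. If some member of the chain is not contained in $G$, choose $A\supseteq G$ not containing the smallest such member; otherwise choose any $A\supseteq G$. The corresponding divisor misses the point. The coordinate hyperplanes play the same role for a projective space.

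Hence each basic class of $Y$ is nef, and restricts into $\cC(Z)$ on each stratum $Z$. The positive combinations form an open set of nef classes, so they are ample. The restriction $H^2(Y,\R)\to H^2(Z,\R)$ is onto by (W1), so it maps this open set into $\Int\cC(Z)$.
\end{proof}

\begin{theorem}\label{thm:arr}
Let $\cY$ be an arrangement variety $Y$ with arbitrary labels on its boundary divisors, and let $\omega\in\cP(Y)$ be rational. Then $(\cY,\omega)$ has a cap. In particular it arises from isolated fixed points.
\end{theorem}

\begin{proof}
We use induction on the dimension. A disc is a cap for a point. In general we apply Proposition \ref{prop:main} to the boundary divisors and the cone $\cP(Y)$. Condition (C1) holds by induction.

To verify (C2), construct $Y$ from a product of projective spaces by blowing up one factor after another. Let $H$ be the sum of the hyperplane classes. Averaging \eqref{eq:H} over $A$ shows that $H\in\Int\cC(Y)$. So we may choose $K$ with $KH-\sum E_i\in\Int\cC(Y)$. In Lemma \ref{lem:start}, require also that $s_1\le1/4$ and $s_{i+1}\le s_i/4$. The coefficients $\epsilon_i=s_i+\dots+s_l$ in \eqref{eq:classes} then satisfy $s_i\le\epsilon_i<\frac43s_i$, and so
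\begin{equation}\label{eq:eps}
\sum_i\epsilon_i<1,\qquad \epsilon_i>\sum_{j>i}\epsilon_j .
\end{equation}

By (W2), each center $Z_l$ is an arrangement variety of smaller dimension. We claim that $\omega^{(l-1)}|_{Z_l}\in\cP(Z_l)$ and $\omega^{(N)}\in\cP(Y)$. On a projective space factor, these classes are positive multiples of the hyperplane class. On a wonderful factor, they have the form
\[
\kappa H-\sum_G\epsilon_GD_G,\qquad\kappa\ge1 .
\]
Here $G$ runs over all flats of that factor of codimension at least two, and possibly also over its hyperplanes. Larger flats come later in the ordering used in \eqref{eq:eps}. Define
\[
a_G=\epsilon_G-\sum_{G'\supsetneq G}a_{G'}
\]
by descending induction over the same set of flats. By \eqref{eq:eps} we have $0<a_G\le\epsilon_G$ and $\sum a_G<1$. The class above equals $(\kappa-\sum a_G)H+\sum a_GH_G$, so the claim follows from Lemma \ref{lem:cone}.

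By induction every center has a cap, and Lemma \ref{lem:start} gives (C2). The last assertion of the theorem follows from Lemma \ref{lem:double}.
\end{proof}

\begin{remark}\label{rem:curve}
In dimension one, the theorem says that $\bbP^1$ with any finite set of labelled points, and any rational area, has a cap.
\end{remark}

\section{Projective orbifold surfaces}

\subsection{Existence}

We first remove the singular points of the underlying surface.

\begin{lemma}\label{lem:resolve}
Let $X$ be a projective orbifold surface with a rational ample class $\omega$. There is a resolution $\pi:Y\to|X|$, dominating any given resolution, with the following properties. The proper transforms of the branch curves have simple normal crossings; let $\cY$ be $Y$ with these curves labelled by their isotropy orders. There are cobordisms from $(X,\omega,0)$ to $(\cY,\omega_1,e_1)$, where $e_1\in\Pic(Y)$ and $\omega_1$ is rational, ample and arbitrarily close to $\pi^*\omega$.
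\end{lemma}

\begin{proof}
Let the circle rotate the second factor of $X\times\bbP^1$. We modify this orbifold at points of the maximum $X\times\{\infty\}$, in two ways. Each modification is the blow-up of an invariant ideal on the underlying space. Each adds a single isolated fixed point, and creates no new branch curve in the maximum.

\emph{Nonabelian points.} Let $[\C^2/\Gamma]$ be a chart of $X$ with $\Gamma\subset U(2)$ nonabelian. Let $\Gamma_0$ be the subgroup of scalars, of order $d$, and put $\Lambda=\C^2/\Gamma_0$. Blow up the vertex of $\Lambda\times\C$; the exceptional divisor is $\bbP(1,1,d)$. The result is smooth away from the proper transform of $\{0\}\times\C$. Around that curve it has a chart $\Lambda\times\C$, on which $\Gamma/\Gamma_0$ acts through the first factor. Divide by $\Gamma/\Gamma_0$. We use the orbifold structure $[\C^2/\Gamma]\times\C$ on this chart and the quotient structure elsewhere; these agree because $\Gamma_0$ acts freely on $\C^2\setminus\{0\}$. The origin of the chart is the new fixed point. The maximum is now locally the quotient of the total space of $\mathcal O_{\bbP^1}(-d)$ by $\Gamma/\Gamma_0$. This group acts effectively on $\bbP^1$. So the isotropy groups are cyclic, and the new curve is not a branch curve.

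\emph{Abelian points.} Near a point of the maximum with abelian isotropy, the threefold is toric. It is given by a simplicial cone $\langle u_1,u_2,\xi\rangle$ in a lattice $N$, with labels on the rays \cite{LT}. Here $\xi$ is the primitive vector of the maximum; it has label one, and $\pm\xi$ generates the circle. The maximum is the toric surface of the image cone in $N/\Z\xi$. Let $v$ be any primitive vector in the interior of the image cone. Lift it to a vector $u$ in the interior of $\langle u_1,u_2,\xi\rangle$, and perform the star subdivision at $u$, with label one. The maximum undergoes the toric blow-up defined by $v$, and the new curve is not a branch curve because $v$ is primitive. The span of $u_i$ and $u$ does not contain $\xi$. So the only new fixed component is the point given by $\langle u_1,u_2,u\rangle$.

After the first operation has been applied at each nonabelian point, the maximum and its branch curves are locally toric everywhere. Finitely many operations of the second kind make its underlying surface smooth. Further ones blow up arbitrary points of that surface. So we may arrange that the maximum is an orbifold $\cY$ as in the statement. Let $e_1$ be its normal bundle. Nothing has changed near a general point of a branch curve, so the isotropy groups act trivially on $e_1$. Hence $e_1\in\Pic(Y)$.

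Let $B$ be an exceptional divisor on the new threefold which is ample relative to $|X|\times\bbP^1$. The class $\omega+\delta\,[X\times\{0\}]+\delta'B$ is ample for rational $0<\delta'\ll\delta$. It restricts to $\omega$ on the minimum, whose normal bundle is trivial, and to $\pi^*\omega+\delta'B|_Y$ on the maximum. Choose an invariant K\"ahler form in this class, and take the part between two levels at small rational distances from the extrema.
\end{proof}

\begin{theorem}\label{thm:if}
Let $X$ be a projective orbifold surface such that $|X|$ and all branch curves are rational. Let $\omega$ be a rational ample class in the interior of the cone generated by the rational curves on $|X|$. Then $(X,\omega)$ arises from isolated fixed points. Such classes $\omega$ exist.
\end{theorem}

\begin{proof}
Consider any resolution $\pi:Y\to|X|$ which has a birational morphism to $\bbP^2$, and let $H$ be the pull-back of a line. Choose smooth rational curves $D_1,\dots,D_k$ on $Y$ which include
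\begin{itemize}
\item the exceptional curves of $\pi$ and of $Y\to\bbP^2$;
\item the proper transforms of a nonempty finite set of lines covering the points blown up in $\bbP^2$.
\end{itemize}
Let $\cC$ be the cone they generate, and let $\cP$ be the set of ample classes in $\Int\cC$. Averaging the total transforms of the lines shows that $H\in\Int\cC$. As $H$ is nef, $\cP$ contains a rational class $A$.

By the negativity lemma, $\pi^*\pi_*A-A$ is an effective combination of exceptional curves. Therefore
\begin{equation}\label{eq:pull}
\pi^*\pi_*A\in\Int\cC .
\end{equation}
The class $\pi_*A$ is ample by the Nakai--Moishezon criterion. It is interior to the cone of rational curves, because $\pi_*$ is surjective and maps $\cC$ into that cone. This proves the last assertion.

Now let $\omega$ be given. Write it as a combination, with positive coefficients, of rational curves $C_1,\dots,C_q$ which span $H^2(X,\R)$. Take $Y$ as in Lemma \ref{lem:resolve}, high enough that it dominates $\bbP^2$ and that the proper transforms of the $C_i$ are smooth. Include these proper transforms, and those of the branch curves, among the $D_j$. Then $\pi^*C_i\in\cC$ for every $i$. For small $\eta>0$ the class $\omega-\eta\pi_*A$ is still a nonnegative combination of the $C_i$. With \eqref{eq:pull} this gives $\pi^*\omega\in\Int\cC$. So we may assume that the class $\omega_1$ of Lemma \ref{lem:resolve} lies in $\cP$.

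We apply Proposition \ref{prop:main}. Condition (C1) is Remark \ref{rem:curve}. Condition (C2) follows from Lemma \ref{lem:start} with $K$ large and the $s_i$ small, since the centers are points and $H\in\Int\cC$. Hence $(\cY,\omega_1,-e_1)$ has a filling. Gluing it to the reverse of the cobordism of Lemma \ref{lem:resolve} gives a filling of $(X,\omega,0)$. Lemma \ref{lem:double} completes the proof.
\end{proof}

\subsection{The converse}

A circle action with a K\"ahler reduced space need not be holomorphic, so we must argue topologically. We use the following results.
\begin{itemize}
\item[(T1)] The underlying space of a compact smooth orbifold has a PL structure, given by a subanalytic triangulation, which is well defined up to PL homeomorphism. This is \cite{MS} applied to the frame bundle.
\item[(T2)] Every homeomorphism between spherical space forms of dimension three is isotopic to an isometry \cite{dR,Mc}.
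\item[(T3)] A compact complex surface diffeomorphic to a rational surface is rational \cite{FQ}.
\end{itemize}
We also use the equivalence of the PL and smooth categories in dimension four.

\begin{lemma}\label{lem:link}
An orientation-preserving PL homeomorphism between the links of two quotient surface singularities extends over their minimal resolutions.
\end{lemma}

\begin{proof}
Write the links as $S^3/\Gamma$ and $S^3/\Gamma'$, with $\Gamma,\Gamma'\subset U(2)$ acting freely. By (T2) we may assume that the map is induced by some $\varphi\in SO(4)$ with $\varphi\Gamma\varphi^{-1}=\Gamma'$. Both groups act on the $2$-sphere of positively oriented orthogonal complex structures, and both fix the standard one, $J$. If they act nontrivially, their only fixed points are $\pm J$, so $\varphi$ is complex linear or antilinear. Otherwise both lie in $SU(2)$. In that case we can make $\varphi$ complex linear by composing it with an element of the connected centralizer of $SU(2)$, which does not change the isotopy class. A holomorphic or antiholomorphic isomorphism lifts to the minimal resolutions.
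\end{proof}

Let $X$ be a compact symplectic $4$-orbifold. Then $|X|$ is a PL manifold except at finitely many points, whose neighborhoods are cones over links of quotient singularities. Replace these cones by minimal resolutions. By (T1) and Lemma \ref{lem:link}, we get a closed oriented $4$-manifold $R(X)$ which depends only on the oriented smooth orbifold $X$. If $X$ is K\"ahler, then $R(X)$ is the minimal resolution of $|X|$. The {\bf branch surfaces} of $X$ are the $2$-dimensional strata of its singular set. Each is a closed surface with finitely many punctures, so it has a genus.

\begin{theorem}\label{thm:onlyif}
If a projective orbifold surface $X$ with a K\"ahler form arises from isolated fixed points, then $|X|$ and all branch curves are rational.
\end{theorem}

\begin{proof}
Let $X_t$ be the reduced spaces of the action. We show that for every regular value $t$ in the image of the moment map,
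\begin{itemize}
\item[$(*)$] $R(X_t)\#k\overline{\C\bbP}{}^2$ is diffeomorphic to a rational surface for some $k\ge0$, and all branch surfaces of $X_t$ have genus zero.
\end{itemize}
The theorem then follows from (T3).

Just above the minimum, the local normal form \cite{LT} shows that $|X_t|$ is a finite quotient of a weighted projective plane. It is unirational, hence rational. The points of $\C^3$ with nontrivial stabilizer form a finite union of linear subspaces. So the branch curves are images of planes, and are rational. Thus $(*)$ holds there. Between critical values, the smooth orbifold $X_t$ does not change.

The only local extrema of the moment map are the global ones \cite{LT}. So every other fixed point has exactly one negative weight or exactly one positive weight. Consider a point with one negative weight, on a critical level $c$. In a linear chart $\C\oplus\C^2$ we have
\[
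h=c-a|z|^2+b_1|v_1|^2+b_2|v_2|^2,\qquad a,b_1,b_2>0 .
\]
Use an invariant metric which is Euclidean in the chart, so that the gradient flow there is part of the complexified circle action. For small $\epsilon$ and $\delta$, the set $\{|v|\le\delta\}$ in $X_{c-\epsilon}$ is a finite quotient $B_-$ of a ball. The gradient flow carries the complement of its center into $X_{c+\epsilon}$; let $B_+$ be the closure of the image. The induced holomorphic map $|B_+|\to|B_-|$ is a finite quotient of a weighted blow-up, with a rational exceptional curve. At a point with one positive weight the same holds with the two levels exchanged. Outside these pieces, the flow is a diffeomorphism of orbifolds.

The minimal resolution of $|B_+|$ is a resolution of $|B_-|$, and so is a blow-up of the minimal resolution of $|B_-|$. By Lemma \ref{lem:link}, the way in which these resolutions are glued in does not matter. Hence $R(X_{c-\epsilon})$ and $R(X_{c+\epsilon})$ become diffeomorphic after connected sums with copies of $\overline{\C\bbP}{}^2$. The branch surfaces meet $B_\pm$ in discs, possibly punctured, and in addition the exceptional curve may give a branch surface of genus zero. Thus $(*)$ passes across the level $c$.
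\end{proof}

\begin{remark}
The twisted sectors of a projective orbifold surface are points and normalizations of branch curves. So Theorem \ref{thm:A} may be restated in Chen--Ruan terms: $X$ arises from isolated fixed points exactly when it is rational and its inertia orbifold has no rational cohomology in odd degrees.
\end{remark}

\section{Examples}

\subsection{Finite covers}

The next argument applies the first step of Belyi's algorithm \cite{B} over a function field. Paranjape \cite{P} used Belyi's method in a similar way to study surfaces defined over number fields.

\begin{theorem}\label{thm:belyi}
Let $S$ be an irreducible complex projective surface. There are a projective orbifold surface $X$ which arises from isolated fixed points, and a finite orbifold cover $X'\to X$, such that $|X'|$ is birational to $S$.
\end{theorem}

\begin{proof}
Write the function field $\C(S)$ as a finite extension of $k(x)$, where $k=\C(s)$. This defines a finite map $\phi$ from a curve over $k$ to $\bbP^1_k$. Suppose that $d>0$ of its geometric branch points are not $k$-rational, and let $f\in k[x]$ be the monic polynomial of degree $d$ having them as roots. The branch points of $f\circ\phi$ which are not $k$-rational are finite critical values of $f$, so there are at most $d-1$ of them. Repeating this, we may assume that all branch points are $k$-rational.

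The normalization of $\bbP^1\times\bbP^1$ in $\C(S)$ is then branched only over fibers and sections of the projection to the $s$-line. Blow up to get a rational surface $Y$ on which the total transform $D$ of the branch locus has simple normal crossings. All components of $D$ are rational. Let $X$ be $Y$ with every component of $D$ labelled by $n!$, where $n$ is the degree of the cover. The monodromy of the cover over $Y\setminus D$ kills the $n!$-th power of each meridian. So it factors through the orbifold fundamental group of $X$, and defines the required cover $X'$. Theorem \ref{thm:if} applies to $X$.
\end{proof}

\subsection{Reduced spaces of general type}

\begin{example}\label{ex:ball}
Let $Y$ be the blow-up of $\bbP^2$ at four general points, and label each of its ten $(-1)$-curves by $5$. The resulting orbifold $X$ is a compact quotient of the complex $2$-ball \cite{H}. The ten curves span $H^2(Y,\R)$ and add up to $-2K_Y$. So the orbifold canonical class is
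\[
K_Y+\tfrac45(-2K_Y)=-\tfrac35K_Y .
\]
This class is ample and is interior to the cone of rational curves. By Theorem \ref{thm:if}, the orbifold $X$ with its complex hyperbolic K\"ahler form is a reduced space of a six-dimensional Hamiltonian circle orbifold with isolated fixed points.
\end{example}

\begin{example}
Let $\cA$ consist of $N\ge m+2$ hyperplanes in general position in $\bbP^m$, and let $D$ be the boundary of $Y=Y_\cA$. Then $K_Y+D=(N-m-1)H$ is big. If every component of $D$ has the same large label $r$, the orbifold canonical class $K_Y+(1-\frac1r)D$ is also big. By Theorem \ref{thm:arr}, these orbifolds of general type arise from isolated fixed points, in every dimension $m$.
\end{example}

\end{document}
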